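\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\k{\mathbf k}
\def\p{\partial}
\def\h{\hbar}
\def\e{\epsilon}
\def\hu{\widehat u}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\SL{\operatorname{SL}}
\def\ce{\operatorname{ce}}
\def\se{\operatorname{se}}

\begin{document}
\title{Differential independence of the eigenvalues of parameterized differential equations, with applications to the Mathieu equation and the quartic oscillator}
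\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parameterized differential Galois theory treats every function of the parameter as a constant. It therefore says nothing about the eigenvalues that enter the definition of many special functions. We determine the differential algebraic relations among such eigenvalues. For an analytic Sturm--Liouville operator $-\p^2+W+tV$ in which $V$ has a nondegenerate well bounded by a nondegenerate barrier, under a condition that holds generically, the eigenvalues $E_0(t),E_1(t),\dots$ and all of their derivatives are algebraically independent over $\C(t)$. The same is true of the energy levels of the quartic oscillator and of their perturbation series. Together with the Galois theory, this shows that the even Mathieu functions, their first derivatives in $x$, their characteristic values, and the derivatives of all of these with respect to the parameter are algebraically independent.

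\medskip
\noindent\textbf{Keywords:} Differential transcendence $\cdot$ Eigenvalue problems $\cdot$ Special functions $\cdot$ Differential Galois theory
\end{abstract}

\section{Introduction}

By a theorem of H\"older \cite{Hol}, the gamma function is hypertranscendental: it solves no algebraic differential equation with polynomial coefficients. A result of this kind excludes every formula built from solutions of such equations by algebraic operations, integration, composition and inversion. Hypertranscendence is now known for solutions of many linear difference equations \cite{HS,ADH}, for generating series of lattice walks \cite{DHRS}, and for several special functions regarded as functions of a parameter \cite{Arr,HMO}.

For the last question, the main tool is the Galois theory of Cassidy and Singer \cite{CS}. It attaches to a linear differential equation in $x$, depending on a parameter $t$, a group that records the algebraic relations among the solutions and their $t$-derivatives. Minchenko, Ovchinnikov, and Singer \cite{MOS} computed this group when it is reductive. Hardouin, Minchenko, and Ovchinnikov \cite{HMO} studied products of two completely reducible operators. They obtained a criterion for the algebraic independence of solutions and all of their $t$-derivatives, and applied it to the Lommel equation. Equations of order three are treated in \cite{MO}.

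In all of this work, the group is defined over a differentially closed field $\k$, in which any function of $t$ alone may be placed. This does no harm for the Bessel and Lommel equations, whose coefficients are rational in the parameter. The next special functions, those of Mathieu and Lam\'e and the bound states of anharmonic oscillators, are of a different kind. Their equations contain an \emph{eigenvalue}, a transcendental function of the parameter that is fixed by a boundary condition. The Galois group cannot tell whether this function satisfies a differential equation.

The analytic continuation of eigenvalues has been studied at length. For the Mathieu equation, see the work of Sch\"afke presented in \cite{MSW}. For the quartic oscillator, the study begun by Bender and Wu \cite{BW} and Simon \cite{Sim70} led to the theorem of Eremenko and Gabrielov \cite{EG} that the energy levels of a given parity are branches of one function. Having infinitely many branches does not prevent a function from satisfying a nonlinear differential equation, as the Lambert function shows. To our knowledge, hypertranscendence had not been established for any one of these eigenvalues.

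We prove that they satisfy no differential algebraic relations at all. Consider
\[
-\psi''+\big(W(x)+tV(x)\big)\psi=E\psi
\]
on a compact interval, with Dirichlet, Neumann, or Floquet conditions. Suppose that the deepest well of $V$ is nondegenerate and is bounded by a nondegenerate barrier, in the sense of Definition~\ref{def:adm}. Then \emph{the derivatives $E_n^{(l)}(t)$, $n,l\ge0$, of all the eigenvalues are algebraically independent over $\C(t)$} (Theorem~\ref{thm:main}). This covers the equations of Mathieu and Lam\'e and generic analytic periodic potentials. We obtain the same conclusion for the energy levels of $-\p^2+x^2+gx^4$ and for their divergent perturbation series (Theorem~\ref{thm:quartic}). Finally, the structure theory used in \cite{HMO} lets us adjoin the eigenfunctions in the case of the Mathieu equation (Theorem~\ref{thm:mathieu}).

The proof reduces the problem to H\"older's theorem. Analytic continuation in $t$ carries a relation among some eigenvalues to the same relation among eigenvalues of arbitrarily large index. The expansions of the eigenvalues at $t=+\infty$ are polynomial in the index, so the indices may be moved along an algebraic curve. This lets us follow the relation, formally, up to the top of the barrier, where Stirling's series appears. Since that series is hypertranscendental, it can be deformed freely, and the deformations move the eigenvalues independently of one another. The semiclassical ingredients are classical. They are Dunham's quantization rule \cite{Dun}, the reduction to the Weber equation \cite{MG,AKT}, and the appearance of the gamma function at a barrier \cite{Vor,CP,Tak}. What is new is their use for differential independence.

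Section~\ref{sec:prelim} fixes the terminology and recalls the expansion of the eigenvalues. The independence of these expansions, which is the core of the paper, is proved in Section~\ref{sec:formal}. Section~\ref{sec:criteria} contains the criterion for the eigenvalues themselves and the two applications.

\section{Preliminary notions}\label{sec:prelim}

We write $\C\{\cdot\}$ for convergent power series, except that $K\{Y_1,\dots,Y_k\}$ denotes differential polynomials over a differential ring $K$.

\subsection{Differential algebra and Stirling's series}

\begin{definition}
Elements $f_j$ of a differential ring that extends $(K,\delta)$ are \emph{differentially independent} over $K$ if the elements $\delta^lf_j$, $l\ge 0$, are algebraically independent over $K$. A single element with this property is \emph{hypertranscendental} over $K$.
\end{definition}

Over $\C(t)$, this notion is unaffected by an algebraic change of the variable $t$. It is also unaffected when $f_j$ is replaced by $\alpha f_j+\alpha'$ with $\alpha\neq0$ and $\alpha'$ algebraic functions. With $B_{2k}$ the Bernoulli numbers, set
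\begin{equation}\label{eq:phi}
\phi(\e)=\sum_{k\ge1}\frac{(-1)^k(2^{1-2k}-1)B_{2k}}{2k(2k-1)}\,\e^{1-2k}=\frac1{24\e}+\frac7{2880\e^3}+\cdots .
\end{equation}

\begin{lemma}\label{lem:holder}
The formal series $\phi$ is hypertranscendental over $\C(\e)$.
\end{lemma}
\begin{proof}
By Stirling's formula, $F=1/\e+\phi''$ is the asymptotic expansion of $i(\log\Gamma)''(\frac12+i\e)$. Hence $F(\e-i)-F(\e)=i(\e-i/2)^{-2}$. The right-hand side has a single pole, so $F$ is not rational. An element of $\C((1/\e))$ that satisfies a linear difference equation over $\C(\e)$ for a shift is rational or hypertranscendental \cite[Theorem~1.2]{ADH}.
\end{proof}

\subsection{Wells and their quantum action}\label{sec:wells}

Let $V$ and $W$ be real analytic near $x_0$, with $V(x_0)=V'(x_0)=0$ and $V''(x_0)>0$.

\begin{definition}\label{def:adm}
The pair $(V,W)$ is \emph{admissible} at $x_0$ if $V$ and $W$ continue analytically to a neighborhood of an interval $[x_-,x_+]$, with $x_-<x_0<x_+$, such that:
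\begin{enumerate}
\item $V(x_-)=V(x_+)$, and $x_0$ is the only critical point of $V$ in $(x_-,x_+)$;
\item one of $x_-,x_+$ is a nondegenerate local maximum of $V$;
\item either the other one is not a critical point, or a translation or a reflection of the line carries the germ of $(V,W)$ at $x_-$ to its germ at $x_+$.
\end{enumerate}
We write $u_*=V(x_\pm)$ for the height of the barrier.
\end{definition}

\begin{example}\label{ex:adm}
Let $V$ and $W$ be analytic on $\R$ with a common period. If the critical points of $V$ in one period are nondegenerate and have distinct values, the pair is admissible. For $W=0$, the potentials $4\cos^2x$ (Mathieu), $k^2\operatorname{sn}^2(x,k)$ with $0<k<1$ (Lam\'e), and $x^2-x^4$ are admissible.
\end{example}

Consider the equation
\begin{equation}\label{eq:semi}
\h^2\psi''=(V+\h^2W-u)\psi .
\end{equation}
Its formal solutions are $\Omega^{-1/2}\exp(\pm\h^{-1}\int\Omega\,dx)$, where $\Omega=\sum_{k\ge0}\h^{2k}\Omega_k(x,u)$ is determined by $\Omega_0=\sqrt{V-u}$ and
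\begin{equation}\label{eq:Omega}
\Omega^2+\h^2\,\mathsf S(\Omega)=V+\h^2W-u,\qquad \mathsf S(\Omega)=\Omega^{1/2}\big(\Omega^{-1/2}\big)'' .
\end{equation}
Each $\Omega_k$ is a holomorphic function divided by an odd power of $\Omega_0$. The \emph{quantum action} is
\[
A(u,\h)=\sum_{k\ge0}\h^{2k}A_k(u)=-\frac1{2\pi i}\oint\Omega\,dx .
\]
The contour goes once, positively, around the interval of the well on which $V\le u$, and $\Omega_0>0$ to the right of that interval. The $A_k$ are holomorphic near $u=0$, and $A_0(u)=\frac1\pi\int\sqrt{u-V}\,dx$ satisfies $A_0(0)=0$ and $A_0'(0)>0$. Solving $A(u,\h)=I$ for $u$ gives a series
\[
U(I,\h)=\sum_{k\ge0}\h^{2k}U_k(I).
\]
If $(V,W)$ is admissible, the $A_k$ are analytic on $[0,u_*)$, where $A_0'>0$. The $U_k$ are then analytic on $[0,I_*)$, where $I_*=\lim_{u\to u_*}A_0(u)$.

\begin{definition}
The \emph{formal eigenvalue} of index $\nu$ is $\hu_\nu(\h)=U(\h\nu,\h)\in\R[\nu][[\h]]$.
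\end{definition}

\subsection{Sturm--Liouville problems with a parameter}\label{sec:SL}

Let $V$ and $W$ be real analytic near a compact interval $J$. Assume that $V$ attains its minimum on $J$ at a single point $x_0$, which is interior, and that $V''(x_0)>0$. Adding a constant to $V$ adds a multiple of $t$ to the eigenvalues below, so we take $V(x_0)=0$. Let
\[
H(t)=-\p^2+W+tV\qquad(\p=d/dx)
\]
act on $L^2(J)$ with one of the following boundary conditions:
\begin{itemize}
\item a Dirichlet or a Neumann condition at each end;
\item a Floquet condition: $(\psi,\psi')$ at the right end equals $e^{i\theta}(\psi,\psi')$ at the left end, where $\theta\in\R\setminus\pi\mathbb Z$.
\end{itemize}
For real $t$, the eigenvalues $E_0(t)<E_1(t)<\cdots$ are simple, and so they are real analytic in $t$.

\begin{proposition}\label{prop:asymp}
As $\h\to0^+$, the function $\h^2E_n(\h^{-2})$ has the asymptotic expansion $\hu_{n+1/2}(\h)$. This expansion may be differentiated term by term any number of times.
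\end{proposition}
\begin{proof}
Let $\varphi\ge0$ be analytic near $x_0$ with $\varphi(x_0)=0$ and $\varphi'^2=V$. By the harmonic approximation (\cite{Sim83}, \cite[Chapters~3 and~4]{DS}), our function has an asymptotic expansion $u(\h)\in\h\R[[\h]]$ for which \eqref{eq:semi} has a formal solution
\[
\psi=e^{-\varphi/\h}\sum_{k\ge0}\h^kc_k(x).
\]
Here the $c_k$ are holomorphic in a disc about $x_0$, and $c_0$ vanishes at $x_0$ to order $n$. The proof uses a partition of unity and test functions supported near $x_0$. It does not depend on the boundary conditions, because $V>0$ at the ends of $J$.

On a small circle about $x_0$, both $\h\psi'/\psi$ and $-\Omega-\h\Omega'/(2\Omega)$, with $u=u(\h)$, are formal solutions with leading term $-\varphi'$ of the Riccati equation of \eqref{eq:semi}. They are therefore equal. Integrating over the circle gives $\h n=A(u(\h),\h)-\h/2$, that is, $u(\h)=\hu_{n+1/2}$. This is Dunham's rule \cite{Dun}.

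For large $t$, the distance from $E_n(t)$ to the rest of the spectrum is at least a constant times $\sqrt t$. Since $V$ is bounded, $E_n$ extends holomorphically to the unit disc about $t$ and varies there by a bounded amount. So its derivatives of positive order are bounded as $t\to+\infty$. A remainder of the expansion that is $O(t^{-M})$ thus has bounded derivatives of all orders. By the Landau--Kolmogorov inequality on $[t,t+1]$, these derivatives are $O(t^{-M/2})$. As $M$ is arbitrary, the expansion can be differentiated.
\end{proof}

\section{Differential independence of the formal eigenvalues}\label{sec:formal}

Throughout this section, $(V,W)$ is admissible at $x_0$. We shall establish the following result.

\begin{theorem}\label{thm:formal}
Let $P\in\C[\h]\{Y_1,\dots,Y_k\}$ be a nonzero differential polynomial. There is an $N$ such that
\[
P(\hu_{\nu_1},\dots,\hu_{\nu_k})\ne0
\]
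for all pairwise distinct real numbers $\nu_1,\dots,\nu_k>N$.
\end{theorem}

Section~\ref{sec:barrier} describes the singularity of the quantum action at $u_*$. In Section~\ref{sec:red}, we reduce to formal eigenvalues that reach the barrier together. Section~\ref{sec:change} rewrites these as series whose coefficients are differential polynomials in $\phi$. The proof ends in Section~\ref{sec:deform}.

\subsection{Structure of the quantum action at the barrier}\label{sec:barrier}

The next proposition is a form of the singular Bohr--Sommerfeld rule; compare \cite{AKT,CP}. We give a proof because we need the holomorphic dependence on $u$.

\begin{proposition}\label{prop:barrier}
There are a constant $\mu>0$ and series $\beta=\sum\h^{2k}\beta_k(u)\in\C\{u-u_*\}[[\h^2]]$ and $R\in\C\{b\}[[\h^2]]$ such that $\beta_0$ is real, $\beta_0(u_*)=0$, $\beta_0'(u_*)<0$, $R(0,0)=I_*$, and
\begin{equation}\label{eq:normal}
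A=R(\beta,\h)+\mu\big(\beta\log\beta+\h\,\phi(\beta/\h)\big).
\end{equation}
This is an identity of series in $\h$ whose coefficients are germs of functions to the left of $u_*$.
\end{proposition}

After a reflection, we may assume that $x_+$ is a nondegenerate maximum. We first transform \eqref{eq:semi} near $x_+$ into the Weber equation $\h^2\psi_{XX}=(\beta-X^2/4)\psi$.

\begin{lemma}\label{lem:weber}
There are a series $\beta$ as in Proposition~\ref{prop:barrier} and a series $Z=\sum\h^{2k}Z_k(x,u)$, with $Z_k$ holomorphic near $(x_+,u_*)$, $Z_0(x_+,u_*)=0$, and $Z_0'(x_+,u_*)>0$, such that
\begin{equation}\label{eq:liouville}
Z'^2\big(\beta-Z^2/4\big)+\h^2\,\mathsf S(Z')=V+\h^2W-u .
\end{equation}
\end{lemma}
\begin{proof}
Define a local coordinate $\xi$ at $x_+$ by $\xi^2/4=\int_{x_+}^x\sqrt{u_*-V}\,dx$ and $\xi'>0$. Then $\xi'^2\xi^2/4=u_*-V$. In this coordinate, the part of \eqref{eq:liouville} of order zero in $\h$ is
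\[
F(Z_0,\beta_0)=-\xi^2/4+(u_*-u)\,\xi'^{-2},\qquad F(Z,\beta)=Z_\xi^2\big(\beta-Z^2/4\big).
\]
For small $r>0$, let $\mathcal X_r$ be the Banach algebra of series $\sum c_n\xi^n$ with $\sum|c_n|r^n<\infty$. Let $\mathcal X^1_r$ be the space of series whose derivative lies in $\mathcal X_r$. The polynomial map $F:\mathcal X_r^1\times\C\to\mathcal X_r$ sends $(\xi,0)$ to $-\xi^2/4$, and its differential at that point is
\[
(\dot Z,\dot\beta)\longmapsto\dot\beta-\tfrac12\,\xi\,(\xi\dot Z)_\xi .
\]
This differential sends $\xi^n$ to $-\frac{n+1}2\xi^{n+1}$, so it is an isomorphism. The inverse function theorem gives $Z_0$ and $\beta_0$, holomorphic in $u$ near $u_*$. They are real for real $u$ by uniqueness, and $\beta_0'(u_*)=-\xi'(x_+)^{-2}<0$.

At order $\h^{2k}$, equation \eqref{eq:liouville} says that the differential of $F$ at $(Z_0,\beta_0)$ sends $(Z_k,\beta_k)$ to a holomorphic germ determined by the lower orders. For $r$ small and $u$ close to $u_*$, this differential is invertible, with inverse holomorphic in $u$. This defines $Z_k$ and $\beta_k$.
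\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Let $\widetilde\Omega(X,\beta,\h)=\sum\h^{2k}\widetilde\Omega_k$ be the series \eqref{eq:Omega} of the Weber equation. The expression $-2\,\mathsf S(\Omega)$ is the Schwarzian derivative of $\int\Omega\,dx$. The chain rule for the Schwarzian and \eqref{eq:liouville} show that $Z'\,\widetilde\Omega(Z,\beta,\h)$ solves \eqref{eq:Omega}. So it equals $\Omega$ for a suitable choice of the square root.

Fix an order in $\h$, and fix $x_1<x_+$ so close to $x_+$ that the $Z_k$ up to that order are defined on a disc about $x_+$ containing $x_1$. For $u<u_*$ close to $u_*$, cut the contour that defines $A$ at $x_1$. Its right part is a loop from $x_1$ around the right turning point. By the change of variable $X=Z$, this loop contributes $L(Z(x_1,u,\h),\beta,\h)$. Here $L(X_1,\beta,\h)$ is the corresponding integral of $\widetilde\Omega$ along a loop from $X_1<0$ around $-2\sqrt\beta$.

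The leading term of $L$ is $\frac1\pi\int_{X_1}^{-2\sqrt\beta}\sqrt{X^2/4-\beta}\,dX$. It is the sum of $\frac1{2\pi}\beta\log\beta$ and a function of $(X_1,\beta)$ holomorphic at $\beta=0$. For $k\ge1$, the function $\widetilde\Omega_k$ is integrable at infinity, and its integral from $-\infty$ to $X_1$ is holomorphic at $\beta=0$. The sum over $k\ge1$ of the loop integrals based at $-\infty$ is the Voros coefficient of the Weber equation. It equals $\frac1{2\pi}\h\,\phi(\beta/\h)$ by \cite{Vor,Tak}. Therefore, the right part of the contour contributes
\begin{equation}\label{eq:sing}
\tfrac1{2\pi}\big(\beta\log\beta+\h\,\phi(\beta/\h)\big)
\end{equation}
plus a series whose coefficients are holomorphic at $u_*$.

If $V'(x_-)\neq0$, the rest of the contour can be kept fixed, and its contribution is holomorphic at $u_*$. Otherwise we cut the contour near $x_-$ as well. The two barriers are congruent and the Weber equation is even in $X$, so the left loop contributes \eqref{eq:sing} again, up to holomorphic terms. Thus $\mu$ is $1/2\pi$ or $1/\pi$.

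Since $\beta_0'(u_*)\ne0$, the equation $\beta(u,\h)=b$ has a solution
\begin{equation}\label{eq:Ups}
u=\Upsilon(b,\h),\qquad \Upsilon\in\C\{b\}[[\h^2]],\qquad \Upsilon_b(0,0)\ne0 .
\end{equation}
Substituting it into the holomorphic terms gives $R$. Letting $u\to u_*$ gives $R(0,0)=I_*$.
\end{proof}

\subsection{A first reduction}\label{sec:red}

Put $w=I_*-I$, and let $\cG$ be the ring of germs at $w=0^+$ of analytic functions defined on intervals $(0,\eta)$. Let $\sigma$ be a new indeterminate. We equip $\cG[[\sigma]]$ and its subring
\[
\cR=\C\{w\}[[\sigma]]
\]
with the derivation $\vartheta=w\,d/dw$, for which $\sigma$ is a constant.

\begin{lemma}\label{lem:red}
Suppose that Theorem~\ref{thm:formal} is false. Then there are an integer $p\ge1$ and pairwise distinct $r_1,\dots,r_m\in1+\sigma\R[[\sigma]]$, with $m\geq1$, such that the series
\[
u_j=U(r_jI,\sigma^pI)\in\cG[[\sigma]],\qquad 1\le j\le m,
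\]
are a zero of a nonzero differential polynomial over $\cR$.
\end{lemma}
\begin{proof}
Let $P$ be a counterexample. The coefficients of the series $P(\hu_{\nu_1},\dots,\hu_{\nu_k})$ are polynomials in $\nu_1,\dots,\nu_k$. Their real and imaginary parts generate a finitely generated ideal. For every real $N$, this ideal has a real zero with pairwise distinct coordinates greater than $N$. By the Tarski--Seidenberg principle, the same is true over the real closed field of real Puiseux series, where $N$ may be taken infinite.

So there are distinct, positive, infinitely large Puiseux series $\nu_1,\dots,\nu_k$ for which $\hu_{\nu_1},\dots,\hu_{\nu_k}$ satisfy a nonzero differential polynomial $P$ over $\C[\h]$. Choose such data with $k$ minimal, and number them so that $\nu_1$ is the largest. After a change of uniformizer, all $\nu_j$ lie in $\R((\sigma))$ and $\nu_1=\sigma^{-p}$. Then $r_j=\nu_j/\nu_1$ lies in $\R[[\sigma]]$, with $0\le r_j(0)\le1$. Let $1,\dots,m$ be the indices for which $r_j(0)=1$.

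The substitution $\h=\sigma^pI$ is injective on $\C((\sigma))[[\h]]$. It sends $\h\,d/d\h$ to $I\,d/dI$, and $\hu_{\nu_j}$ to $u_j=U(r_jI,\sigma^pI)$. By Taylor's formula at $r_j(0)I$, each $u_j$ is a power series in $\sigma$ whose coefficients are analytic functions of $I\in[0,I_*)$. Hence a differential polynomial in the $\hu_{\nu_j}$ vanishes if and only if its image in $\cG[[\sigma]]$ vanishes.

For $j>m$, we have $r_j(0)I_*<I_*$, so $u_j\in\cR$. Regard $P$ as a differential polynomial in $Y_1,\dots,Y_m$ whose coefficients are differential polynomials in the remaining variables. By the minimality of $k$, the nonzero coefficients do not vanish at $(u_j)_{j>m}$. We obtain a nonzero relation among $u_1,\dots,u_m$ over $\cR$. After multiplication by a power of $w$, it can be written in terms of $\vartheta$.
\end{proof}

In the rest of this section, we fix $p$ and $r_1,\dots,r_m$ as above and show that $u_1,\dots,u_m$ are differentially independent over $\cR$.

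\subsection{A change of expansion}\label{sec:change}

Let $b=\beta_0(U_0(I))\in\cG$. It is positive and tends to $0$ with $w$. With $\rho(b)=I_*-R(b,0)\in b\,\C\{b\}$, the leading term of \eqref{eq:normal} reads
\begin{equation}\label{eq:classical}
w=\rho(b)-\mu\,b\log b .
\end{equation}
Set $\lambda=b/w\in\cG$. Then $\lambda\sim1/(\mu\log(1/w))$ tends to $0$ more slowly than any power of $w$. Consequently, no nonzero convergent power series in two variables vanishes at $(w,\lambda)$, and we may view $\C\{w,\lambda\}$ as a subring of $\cG$. Differentiating \eqref{eq:classical} gives
\[
\vartheta\lambda=\chi\lambda,\qquad \chi=\Big(1+\lambda\big(\rho'(b)-\rho(b)/b-\mu\big)\Big)^{-1}-1\ \in\ \lambda\,\C\{w,\lambda\}.
\]

Let $s,z,v$ be indeterminates, and consider the ring
\[
\cT=\C\{w,\lambda\}[[s,z]],\qquad \vartheta=w\p_w+\chi\lambda\p_\lambda-s\p_s-(1+\chi)z\p_z .
\]
It contains $b=w\lambda$ and $I=I_*-w$. It also contains $\cR$, through $\sigma=sw$. Define two homomorphisms, both fixing $w$:
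\begin{align*}
\iota&:\cT\to\cG[[\sigma]], & \lambda&\mapsto\lambda, & s&\mapsto\sigma/w, & z&\mapsto\sigma^p/(w\lambda);\\
\jmath&:\cT\to\C[[z,w,v]], & \lambda&\mapsto v^p(wz)^{p-1}, & s&\mapsto zv, & z&\mapsto z .
\end{align*}
Both commute with $\vartheta$ if we set $\vartheta=w\p_w+\jmath(\chi)v\p_v-(1+\jmath(\chi))z\p_z$ on $\C[[z,w,v]]$. The first is the identity on $\cR$.

\begin{lemma}\label{lem:kernel}
The homomorphisms $\iota$ and $\jmath$ have the same kernel.
\end{lemma}
\begin{proof}
Expand $\iota(T)$, for $T\in\cT$, as a formal sum of Laurent monomials in $\sigma,w,\lambda$. The coefficient of each power of $\sigma$ lies in $\C\{w,\lambda\}[1/(w\lambda)]\subset\cG$, so $\iota(T)=0$ if and only if this formal sum is zero. The series $\jmath(T)$ is obtained from the same sum by the monomial substitution $\sigma\mapsto zwv$, $w\mapsto w$, $\lambda\mapsto v^p(wz)^{p-1}$. This substitution is bijective on Laurent monomials, with inverse $z\mapsto\sigma^p/(w\lambda)$, $v\mapsto\lambda\sigma^{1-p}$.
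\end{proof}

We now lift the $u_j$ to $\cT$. Put $e_j=I(1-r_j)/\sigma\in\cR$, and define $G_0,G\in\cT[[\zeta]]$ by
\begin{align*}
G_0(\zeta)&=\frac{R\big(b(1+\zeta),Izb\big)-R(b,0)+\zeta\rho(b)}{b}+\mu(1+\zeta)\log(1+\zeta),\\
G(\zeta)&=G_0(\zeta)+\mu Iz\,\phi\Big(\frac{1+\zeta}{Iz}\Big).
\end{align*}
The numerator in $G_0$ is divisible by $b$, and $G$ vanishes at $\zeta=z=0$.

\begin{lemma}\label{lem:lift}
The equation
\begin{equation}\label{eq:fixed}
\zeta=s\,e_j+\lambda\,G(\zeta)
\end{equation}
has a unique solution $\zeta_j$ in the ideal $(s,z)$ of $\cT$. The element $\widetilde u_j=\Upsilon\big(b(1+\zeta_j),Izb\big)$ of $\cT$ satisfies $\iota(\widetilde u_j)=u_j$.
\end{lemma}
\begin{proof}
At $\zeta=z=0$, the derivative $1-\lambda G'(\zeta)$ is a unit of $\C\{w,\lambda\}$. By the formal implicit function theorem, \eqref{eq:fixed} has a unique solution in $(s,z)\cT$. For the same reason, its image under $\iota$ has a unique solution in $\sigma\cG[[\sigma]]$.

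Write $\h=\sigma^pI=\iota(Izb)$. Since $u_j\equiv U_0(I)$ modulo $\sigma$, we have $\beta(u_j,\h)=b(1+\zeta)$ for some $\zeta\in\sigma\cG[[\sigma]]$. The equation $A(u_j,\h)=r_jI$ and \eqref{eq:normal} give
\[
r_jI=R\big(b(1+\zeta),\h\big)+\mu b(1+\zeta)\big(\log b+\log(1+\zeta)\big)+\mu\h\,\phi\big(b(1+\zeta)/\h\big).
\]
By \eqref{eq:classical}, $\mu b\log b=\rho(b)-w=I-R(b,0)$. Substituting this and dividing by $w$ yields the image of \eqref{eq:fixed}. So $\zeta=\iota(\zeta_j)$, and \eqref{eq:Ups} concludes.
\end{proof}

By Lemmas~\ref{lem:kernel} and~\ref{lem:lift}, the $u_j$ and the $\jmath(\widetilde u_j)$ satisfy the same differential polynomials over $\cR$. From now on we work in $\C[[z,w,v]]\subset\C((z))[[w,v]]$ and omit $\jmath$. Put
\[
\e_0=\frac1{I_*z},\qquad \cA=\C\big[z,z^{-1},\ \phi^{(l)}(\e_0):l\ge0\big]\subset\C((z)),\qquad \cB=\cA[[w,v]].
\]
The ring $\cB$ is a domain and is stable under $\vartheta$. Its subring $\cB_0=\C[z,z^{-1}][[w,v]]$ contains $\cR$, as well as $s$, $\lambda$, $b$, and $\chi$.

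\begin{lemma}\label{lem:inB}
The elements $\zeta_j$, $\widetilde u_j$, and $\e_j=(1+\zeta_j)/(Iz)$ belong to $\cB$. The $\e_j$ are pairwise distinct, and $\vartheta\e_j\ne0$.
\end{lemma}
\begin{proof}
Both $s$ and $\lambda$ are divisible by $v$. So $\zeta_j$ is the $v$-adic limit of the iterates of the right-hand side of \eqref{eq:fixed}, starting from $0$. It suffices to check that this right-hand side maps $v\cB$ into itself.

Apart from its occurrence in $\lambda$, the variable $z$ enters $G_0$ only through $Izb$, and $b\in v\cB_0$. Thus $G_0\in\cB_0[[\zeta]]$. For $\zeta\in v\cB$, the element $\e=(1+\zeta)/(Iz)$ is congruent to $\e_0$ modulo $(w,v)\cB$. Taylor's formula then gives
\begin{equation}\label{eq:taylor}
\phi(\e)=\sum_{l\ge0}\phi^{(l)}(\e_0)\,\frac{(\e-\e_0)^l}{l!}\ \in\ \cB .
\end{equation}
Hence $\zeta_j\in v\cB$, and $\e_j,\widetilde u_j\in\cB$.

If $\e_i=\e_j$, then $\zeta_i=\zeta_j$, so $e_i=e_j$ by \eqref{eq:fixed}, and $i=j$. Finally, $\vartheta\e_j\equiv\e_0$ modulo $(w,v)$.
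\end{proof}

\subsection{Deforming Stirling's series}\label{sec:deform}

By Lemma~\ref{lem:holder}, $\cA$ is a polynomial ring over $\C[z,z^{-1}]$ in the indeterminates $\phi^{(l)}(\e_0)$. For each polynomial $f$ with complex coefficients, there is therefore a derivation $D_f$ of $\cA$ such that
\[
D_f|_{\C[z,z^{-1}]}=0,\qquad D_f\big(\phi^{(l)}(\e_0)\big)=f^{(l)}(\e_0)\quad(l\ge0).
\]
It commutes with $z\p_z$. We extend it to $\cB$ coefficient by coefficient. The extension vanishes on $\cB_0$ and commutes with $\vartheta$.

\begin{lemma}\label{lem:Df}
There are nonzero $\kappa_1,\dots,\kappa_m\in\cB$, independent of $f$, such that $D_f\widetilde u_j=\kappa_jf(\e_j)$.
\end{lemma}
\begin{proof}
By \eqref{eq:taylor}, $D_f\phi(\e_j)=f(\e_j)+\phi'(\e_j)D_f\e_j$. Applying $D_f$ to \eqref{eq:fixed} gives
\[
\big(1-\lambda G'(\zeta_j)\big)D_f\zeta_j=\mu\lambda Iz\,f(\e_j),
\]
and the factor on the left is a unit of $\cB$. Moreover, $D_f\widetilde u_j=b\,\Upsilon_b\big(b(1+\zeta_j),Izb\big)D_f\zeta_j$, where the factor $\Upsilon_b$ is nonzero by \eqref{eq:Ups}.
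\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Suppose that the theorem is false. By Lemmas~\ref{lem:red}--\ref{lem:inB}, some nonzero $Q\in\cR\{Y_1,\dots,Y_m\}$ vanishes at $(\widetilde u_1,\dots,\widetilde u_m)\in\cB^m$. Choose $Q$ of least total degree. It is not constant, because $\jmath$ is injective on $\cR$. Let $q_{j,l}\in\cB$ be the value at this point of the partial derivative of $Q$ with respect to $\vartheta^lY_j$. By minimality, the $q_{j,l}$ are not all zero.

Apply $D_f$ to the relation. By Lemma~\ref{lem:Df},
\[
\sum_{j,l}q_{j,l}\,\vartheta^l\big(\kappa_jf(\e_j)\big)=0 .
\]
Expanding the derivatives gives $\sum_{j,l}d_{j,l}f^{(l)}(\e_j)=0$, with $d_{j,l}\in\cB$ independent of $f$. Choose $j$ such that some $q_{j,l}$ is nonzero, and take $l$ maximal with this property. Then
\[
d_{j,l}=q_{j,l}\,\kappa_j\,(\vartheta\e_j)^l\ne0 .
\]
On the other hand, the identity $\sum d_{j,l}f^{(l)}(\e_j)=0$ is linear in $f$. It therefore holds for all polynomials $f$ over the field of fractions of $\cB$. The $\e_j$ are distinct, so Hermite interpolation forces every $d_{j,l}$ to vanish. This is a contradiction.
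\end{proof}

\section{Criteria of hypertranscendence}\label{sec:criteria}

Theorem~\ref{thm:formal} concerns large indices only. We reach the small ones by analytic continuation in the parameter.

\subsection{Monodromy of the eigenvalues}

Let $H(t)$ be as in Section~\ref{sec:SL}.

\begin{lemma}\label{lem:monodromy}
There is a closed discrete set $\Sigma\subset\C\setminus\R$ such that every $E_n$ can be continued analytically along every path in $\C\setminus\Sigma$. Loops based at $0$ permute the $E_n$, and all orbits of the resulting permutation group of $\N$ are infinite.
\end{lemma}
\begin{proof}
With our boundary conditions, the $n$th eigenvalue of $-\p^2$ is $O(n^2)$, and its distance from the others is at least a positive constant times $n$. For $r\ge1$ and $|t|\le r$, the perturbation $W+tV$ has norm $O(r)$. Perturbation theory \cite[Chapter~VII]{Kato} gives an $n_r=O(r)$ with the following properties. The $E_n$ with $n>n_r$ are holomorphic, simple eigenvalues on $|t|<r$. The other eigenvalues are $O(r^2)$, and they are the roots of a monic polynomial with coefficients holomorphic on that disc. Its discriminant does not vanish for real $t$. This proves everything except the statement about the orbits.

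Suppose that the orbit of $n$ is finite. The symmetric functions of the eigenvalues in that orbit are entire and grow polynomially. They are thus polynomials, and $E_n$ is algebraic. By Proposition~\ref{prop:asymp}, $E_n(t)\sim c\sqrt t$ as $t\to+\infty$, with $c>0$. Continuing its Puiseux expansion once around infinity yields an eigenvalue of $H(t)$ that is equivalent to $-c\sqrt t$. This is impossible, since $H(t)\ge\min_JW$ for $t\ge0$.
\end{proof}

\subsection{A criterion for the eigenvalues}

\begin{theorem}\label{thm:main}
Let $H(t)=-\p^2+W+tV$ be as in Section~\ref{sec:SL}, and assume that $(V,W)$ is admissible at the minimum $x_0$ of $V$. Then the functions
\[
\frac{d^lE_n}{dt^l},\qquad n\ge0,\quad l\ge0,
\]
are algebraically independent over $\C(t)$. In particular, every eigenvalue is hypertranscendental.
\end{theorem}
\begin{proof}
Suppose that a nonzero differential polynomial over $\C[t]$ vanishes at $(E_{n_1},\dots,E_{n_k})$, where the $n_j$ are distinct. By analytic continuation, it vanishes at $(E_{\pi(n_1)},\dots,E_{\pi(n_k)})$ for every $\pi$ in the permutation group of Lemma~\ref{lem:monodromy}. Put $t=\h^{-2}$ and take asymptotic expansions, using Proposition~\ref{prop:asymp}. We obtain one nonzero $P\in\C[\h]\{Y_1,\dots,Y_k\}$ such that
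\[
P\big(\hu_{\pi(n_1)+1/2},\dots,\hu_{\pi(n_k)+1/2}\big)=0\qquad\text{for all }\pi .
\]
A group that acts with no finite orbit can move any finite set off any other finite set, by Neumann's separation lemma \cite{Neu}. So the distinct integers $\pi(n_1),\dots,\pi(n_k)$ can all be made larger than any given $N$. This contradicts Theorem~\ref{thm:formal}.
\end{proof}

\begin{example}
For fixed $0<k<1$, let $K$ be the real quarter period of $\operatorname{sn}(x,k)$. The Neumann eigenvalues of the Lam\'e operator $-\p^2+\ell(\ell+1)k^2\operatorname{sn}^2(x,k)$ on $[-K,K]$ are differentially independent functions of $\ell$. So are its Dirichlet eigenvalues.

Likewise, let $V$ be a periodic potential as in Example~\ref{ex:adm}, and fix a quasi-momentum $\theta\notin\pi\mathbb Z$. The Bloch band functions of $-\p^2+tV$ at $\theta$ are differentially independent functions of the coupling constant $t$.
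\end{example}

\begin{remark}
Some assumption on the shape of $V$ is needed. For $V=x$ and $W=0$, the eigenvalues are defined implicitly by Airy functions, and they are differentially algebraic. We have not treated degenerate barriers, or two noncongruent barriers of the same height.
\end{remark}

\subsection{Application to the quartic oscillator}

For $g>0$, let $\cE_0(g)<\cE_1(g)<\cdots$ be the eigenvalues of $-\p^2+x^2+gx^4$ on $L^2(\R)$. Let $\widehat\cE_n\in\mathbb Q[[g]]$ be their perturbation series \cite{BW}, for instance
\[
\widehat\cE_0=1+\tfrac34g-\tfrac{21}{16}g^2+\tfrac{333}{64}g^3-\cdots .
\]

\begin{theorem}\label{thm:quartic}
The functions $\cE_n(g)$, $n\ge0$, are differentially independent over $\C(g)$. So are the formal series $\widehat\cE_n(g)$, $n\geq0$.
\end{theorem}
\begin{proof}
By scaling, the eigenvalues of $-\p^2+x^4+tx^2$ are $E_n(t)=t^{1/2}\cE_n(t^{-3/2})$ for $t>0$. Eremenko and Gabrielov \cite[Theorem~1]{EG} proved that the $E_n$ with $n$ even are the branches of one analytic function of $t$, and that those with $n$ odd are the branches of another. They also proved that the only singularities are algebraic ramification points, finitely many over each bounded set. Thus the monodromy permutes the $E_n$, with two infinite orbits.

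The series $\widehat\cE_n$ is asymptotic to $\cE_n$ in a sector around the positive axis \cite{Sim70}, so it may be differentiated. For $V=x^2+cx^4$ and $W=0$, we have
\[
\hu_{n+1/2}(\h)=\h\,\widehat\cE_n(c\h).
\]
For $c>0$, this follows from scaling and Dunham's rule. It then holds for all real $c$, since the coefficients on both sides are polynomials in $c$. Take $c=-1$, for which the potential is admissible. Then $\widehat\cE_n(g)=-g^{-1}\hu_{n+1/2}(-g)$.

A relation among some of the $\cE_n$ gives a relation over $\C[t]$ among the corresponding $E_n$. As in the proof of Theorem~\ref{thm:main}, we obtain one nonzero differential polynomial that vanishes at tuples of formal eigenvalues of $x^2-x^4$ with arbitrarily large distinct indices. This contradicts Theorem~\ref{thm:formal}.

Finally, $\cE_n$ is the Borel sum of $\widehat\cE_n$ \cite{GGS}, and Borel summation is a homomorphism of differential $\C[g]$-algebras. A relation among the series would therefore be a relation among the functions.
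\end{proof}

\subsection{Application to the Mathieu equation}

The Mathieu equation is
\begin{equation}\label{eq:mathieu}
y''=(2q\cos2x-a)\,y .
\end{equation}
Its characteristic values $a_n(q)$, $n\ge0$, and $b_n(q)$, $n\ge1$, are its Neumann and Dirichlet eigenvalues on $[0,\pi]$. The corresponding eigenfunctions are the Mathieu functions $\ce_n(x,q)$ and $\se_n(x,q)$.

\begin{theorem}\label{thm:mathieu}
The functions $a_n(q)$, $\ce_n(x,q)$, and $\p_x\ce_n(x,q)$, for $n\ge0$, together with their derivatives of all orders with respect to $q$, are algebraically independent over $\C(q,e^{ix})$. The same holds for $b_n$, $\se_n$, and $\p_x\se_n$, for $n\ge1$.
\end{theorem}

We give the proof for the first family; the other one is treated in the same way. Theorem~\ref{thm:main}, applied to $V=4\cos^2x$ and $E=a+2q$, shows that the $a_n$ are differentially independent over $\C(q)$. The eigenfunctions are then within reach of the Galois theory, following the treatment of the Bessel equation in \cite{HMO}.

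Let $\cM$ be the field of germs of meromorphic functions of $q$ at a real point, and let $\k$ be a differential closure of $\cM$ for $\delta=\p/\p q$. Put $K=\k(e^{ix})$. Write $L_n$ for the equation \eqref{eq:mathieu} with $a=a_n\in\k$, and fix $N\ge0$.

\begin{lemma}\label{lem:ppv}
The parameterized differential Galois group of $L_0\oplus\cdots\oplus L_N$ over $K$ is $\SL_2(\k)^{N+1}$.
\end{lemma}
\begin{proof}
The Mathieu equation with $q\ne0$ has differential Galois group $\SL_2$ \cite{AB}. Suppose that the differential Galois group of the sum is a proper subgroup of $\SL_2^{N+1}$. By Kolchin's theorem \cite{Kol}, there are $i\neq j$ such that the modules of trace-zero endomorphisms of $L_i$ and $L_j$ are isomorphic over $K$. Such an isomorphism can be defined over $F(e^{ix})$, where $F$ is the algebraic closure of $\C(q,a_i,a_j)$ in $\k$.

Since $q,a_i,a_j$ are algebraically independent over $\C$, the isomorphism specializes at every triple $(q,a,a')$ in a dense open subset of $\C^3$. Let $T(q,a)$ be the trace of the monodromy of \eqref{eq:mathieu} over $[0,2\pi]$, which is an entire function. The trace on the endomorphisms of trace zero is $T^2-1$. Hence $T(q,a)^2=T(q,a')^2$ identically. This is false, because $T(0,a)=2\cos(2\pi\sqrt a)$.

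The parameterized group is therefore Zariski dense in $\SL_2^{N+1}$. By \cite[Theorem~2.25]{HMO}, it is a product of groups each of which is either $\SL_2(\k)$ or conjugate to constants. If the $n$th factor is conjugate to constants, then $L_n$ is isomonodromic \cite[Proposition~3.9]{CS}. Put $r=q(e^{2ix}+e^{-2ix})-a_n$. The upper right entry $h\in K$ of the matrix that expresses isomonodromy then satisfies
\[
\delta r=r'h+2rh'-\tfrac12h''' .
\]
A pole of $h$ at a finite nonzero value of $e^{ix}$ could not cancel in this equation, so $h$ is a Laurent polynomial in $e^{ix}$. If its highest term were $c\,e^{idx}$ with $d>0$, the right-hand side would contain the term $2i(d+1)qc\,e^{i(d+2)x}$, which $\delta r$ does not. Negative exponents are excluded in the same way. So $h\in\k$, and
\[
e^{2ix}+e^{-2ix}-\delta a_n=2iqh\,(e^{2ix}-e^{-2ix}),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mathieu}]
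Let $\mathcal F$ be the field of meromorphic germs in $(x,q)$ at a point over the chosen value of $q$. Its field of $\p_x$-constants is $\cM$, which is algebraically closed in $\mathcal F$. So $\mathcal F\otimes_{\cM}\k$ is a domain, and its field of fractions has $\p_x$-constants $\k$. For each $n\le N$, complete $y_n=\ce_n$ to a basis $(y_n,\widetilde y_n)$ of solutions of $L_n$ in $\mathcal F$. These solutions generate a parameterized Picard--Vessiot extension of $K$.

Suppose that a $\delta$-polynomial over $K$ vanishes at $(y_n,y_n')_{n\le N}$. By Lemma~\ref{lem:ppv}, it also vanishes at
\[
\big(\alpha_ny_n+\gamma_n\widetilde y_n,\ \alpha_ny_n'+\gamma_n\widetilde y_n'\big)_{n\le N}
\]
for all nonzero pairs $(\alpha_n,\gamma_n)\in\k^2$. These tuples of pairs are Kolchin dense, so it vanishes identically in differential indeterminates $\alpha_n,\gamma_n$. The Wronskians are nonzero, so this substitution is invertible, and the $\delta$-polynomial is zero.

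Thus the $y_n$ and $y_n'$ are differentially independent over $\cM(e^{ix})$. The $a_n$ lie in $\cM$ and are differentially independent over $\C(q)$. Since $e^{ix}$ is transcendental over $\cM$, they remain so over $\C(q,e^{ix})$. The theorem follows.
\end{proof}

\begin{remark}
We do not obtain the joint independence of the two families in Theorem~\ref{thm:mathieu}. The functions $a_n$ and $b_{n+1}$ have the same expansion at $q=+\infty$, so Theorem~\ref{thm:formal} cannot separate them.
\end{remark}

\end{document}
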